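\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\dive{\operatorname{div}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\R{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\bq{\mathbf{q}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}

\begin{document}
\title{Sharp monotone quantities for the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett and Bez generate monotone quantities for the heat equation from operations that preserve supersolutions obeying the matrix Li--Yau estimate. We give necessary and sufficient conditions for their pointwise and convolution closure properties, lowering the power of time in their concavity theorem to its optimal value. For functionals of Brascamp--Lieb type we go beyond closure properties. With no condition relating the linear maps, exponents and diffusion matrices, we prove that the best constant comparing the functional at two times is determined by gaussians. This finite-time form of Lieb's theorem holds for mixed norms with nondecreasing exponents, and identifies the least power of time that makes the functional monotone.
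\end{abstract}
\maketitle

\section{Introduction}

A functional that fails to increase under heat flow may often be repaired by a power of $t$, and in applications it matters which power. Bennett and Bez \cite{BB} produce such quantities systematically. For a positive definite matrix $A$, they work with the class $\cS(A)$ of twice differentiable $u:\R_+\times\R^n\to\R_+$ satisfying
\begin{equation}\label{e:system}
\partial_tu\geq\Delta_Au:=\dive(A^{-1}\nabla u)\qquad\text{and}\qquad D^2(\log u)\geq-\frac{A}{2t}.
\end{equation}
Here $\R_+=(0,\infty)$. This class contains the set $\cH(A)$ of solutions of $\partial_tu=\Delta_Au$ whose initial datum is a nonzero finite positive measure of compact support.

Their central result \cite[Theorem 3.3]{BB} concerns nondecreasing functions $B:\R_+^m\to\R_+$ such that, for some $\lambda\geq0$,
\begin{equation}\label{e:lambda}
D^2B(x)\leq\lambda\diag\Big(\frac{\partial_1B(x)}{x_1},\dots,\frac{\partial_mB(x)}{x_m}\Big)\qquad\text{for all }x\in\R_+^m.
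\end{equation}
It asserts that if $u_j\in\cS(A)$ then $t^{\lambda n/2}B(u_1,\dots,u_m)$ is a supersolution for the matrix $(1+\lambda)A$, so that its integral increases with $t$. Companion results \cite[Theorems 3.7 and 3.8]{BB} treat products $\prod_j(u_j\circ L_j)^{p_j}$ and convolutions, under conditions that tie the diffusion matrices to the other parameters.

Our aim is to find the sharp form of these statements. In Section \ref{s:closure} we determine exactly when each operation produces supersolutions. In Section \ref{s:gaussian}, which contains our main results, we turn to the monotone quantities themselves. We find the least $\beta$ for which
\[
t\mapsto t^\beta\int\prod_{j=1}^mu_j(t,L_jx)^{p_j}\,\mathrm{d}x
\]
is always nondecreasing, for arbitrary diffusion matrices. This exponent can be strictly smaller than any for which the integrand is a supersolution. It comes from a comparison theorem between two Brascamp--Lieb functionals, which also contains Lieb's theorem \cite{Lieb}.

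The proofs are gathered in Section \ref{s:proofs}. Section \ref{s:further} gives converses for $\int B(u)$, and Section \ref{s:context} discusses earlier work and shows where testing on gaussians stops being sufficient.

\section{Sharp algebraic closure properties}\label{s:closure}

For a symmetric matrix $H$, not necessarily positive, write $H[x]=\langle Hx,x\rangle$ and $g_H(x)=e^{-H[x]/2}$. Let $P_\Sigma$ denote convolution with the centred gaussian probability measure of covariance $\Sigma\geq0$. We call $w:\R_+\times\R^n\to(0,\infty]$ an \emph{$M$-supersolution} if
\begin{equation}\label{e:super}
P_{2(t-s)M^{-1}}w(s,\cdot)\leq w(t,\cdot)\qquad\text{whenever }0<s<t.
\end{equation}
For twice differentiable $w$ this is equivalent to $\partial_tw\geq\Delta_Mw$. One direction is Taylor's theorem, and the other is the minimum principle applied to compactly supported minorants of $w(s,\cdot)$. Property \eqref{e:super} passes to pointwise limits by Fatou's lemma. It also implies that $\int w(t,\cdot)\in(0,\infty]$ is nondecreasing, so we need no decay hypotheses.

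\subsection{Images under a function}
Let $B:\R_+^m\to\R_+$ be twice differentiable, and put $\Theta(s)=\log B(e^{s_1},\dots,e^{s_m})$. Define
\[
d=\sup_x\frac{\langle x,\nabla B(x)\rangle}{B(x)},\qquad\kappa=1+\inf\{\lambda\geq0:\eqref{e:lambda}\text{ holds}\}.
\]
By the chain rule, $\kappa$ is the least $\nu\geq1$ for which $B(x_1^{1/\nu},\dots,x_m^{1/\nu})$ is concave. If $\kappa<\infty$ then $\varphi(r)=B(r^{1/\kappa}x)$ is positive and concave on $\R_+$, so $\varphi'(1)\leq\varphi(1)$. Hence $d\leq\kappa$.

\begin{theorem}\label{t:B}
Suppose $B$ is nonconstant, $\beta\in\R$ and $M>0$, and let $\wt u=t^\beta B(u_1,\dots,u_m)$.
\begin{enumerate}
\item The function $\wt u$ is an $M$-supersolution for all $u_j\in\cS(A)$ if and only if $B$ is nondecreasing, $\kappa<\infty$,
\[
M\geq\kappa A\qquad\text{and}\qquad\beta\geq\frac d2\big(n-\tr(M^{-1}A)\big).
\]
\item We have $D^2(\log\wt u)\geq-\frac{M}{2t}$ for all $u_j\in\cS(A)$ if and only if $B$ is nondecreasing, $\Theta$ is convex, $d<\infty$ and $M\geq dA$.
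\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:B}
If $B$ is nondecreasing, $\kappa<\infty$ and $u_j\in\cS(A)$, then
\[
t\mapsto t^{\frac{nd}{2}(1-\frac1\kappa)}\int_{\R^n}B(u_1,\dots,u_m)
\]
is nondecreasing.
\end{corollary}

Thus the best exponent given by \cite[Theorem 3.3 and Corollary 3.4]{BB}, and the log-convexity constant there, are both multiplied by $d/\kappa\leq1$. Part (2) extends \cite[Theorem 3.2]{BB}, where $m=2$ and $B$ is homogeneous of degree one. Proposition \ref{p:sharp} shows that no smaller exponent depending only on $n,d,\kappa$ is possible in Corollary \ref{c:B}.

\subsection{Anisotropic operations}
The first part of Theorem \ref{t:B} is a case of the following description of all pointwise operations. Let $L_j:\R^n\to\R^{n_j}$ be linear, let $B:\R_+\times\R_+^m\to\R_+$ be twice differentiable, and put $\Theta(t,s)=\log B(t,e^{s_1},\dots,e^{s_m})$.

\begin{theorem}\label{t:pointwise}
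Let $M,A_j>0$ and $N_j=A_j^{-1}-L_jM^{-1}L_j^*$. Then
\[
\wt u(t,x)=B\big(t,u_1(t,L_1x),\dots,u_m(t,L_mx)\big)
\]
is an $M$-supersolution for all $u_j\in\cS(A_j)$ if and only if the following hold at every $(t,s)$:
\begin{enumerate}
\item[(i)] $\partial_j\Theta\geq0$ and $(\partial_j\Theta)N_j\geq0$ for each $j$;
\item[(ii)] $2t\,\partial_t\Theta\geq\sum_j\partial_j\Theta\,\tr(N_jA_j)$;
\item[(iii)] for all $\xi_j\in\R^{n_j}$,
\[
\mathcal{Q}(\xi):=\sum_j\partial_j\Theta\,A_j^{-1}[\xi_j]-\sum_{i,j}(\partial_{ij}\Theta+\partial_i\Theta\,\partial_j\Theta)\langle M^{-1}L_i^*\xi_i,L_j^*\xi_j\rangle\geq0.
\]
\end{enumerate}
\end{theorem}

\subsection{Convolutions}
In \cite{BB09,BB} the flows being convolved are isotropic, and their speeds are linked to the exponents. In fact there is a closure property for every choice of exponents and matrices.

\begin{theorem}\label{t:conv}
Let $\alpha_1,\alpha_2,p>0$ and let $A_1,A_2,M$ be positive definite. Put $a_j=\alpha_jA_j$ and $a=(a_1^{-1}+a_2^{-1})^{-1}$. For symmetric $h_1,h_2$ with $h_1+h_2>0$, put
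\[
\omega(h_1,h_2)=\sum_{j=1}^2(\alpha_j-1)\tr(a_j^{-1}h_j)+\tr\big((a^{-1}-M^{-1})\,h_1(h_1+h_2)^{-1}h_2\big).
\]
Then $\wt u=t^\beta(u_1^{\alpha_1}*u_2^{\alpha_2})^p$ is an $M$-supersolution for all $u_j\in\cS(A_j)$ if and only if
\begin{equation}\label{e:convcond}
M\geq\max\{p,1\}\,a\qquad\text{and}\qquad\beta\geq\frac p2\sup_{h_j\leq a_j,\ h_1+h_2>0}\omega(h_1,h_2).
\end{equation}
The first condition implies that the supremum is finite and that $\wt u(t,\cdot)/g_{M/2t}$ is log-convex.
\end{theorem}

\section{A gaussian principle for monotone quantities}\label{s:gaussian}

Fix $p_1,\dots,p_m>0$ and exponents
\begin{equation}\label{e:order}
0<q_1\leq\dots\leq q_k<\infty.
\end{equation}
Put $\theta_l=1/q_l-1/q_{l+1}\geq0$, with $1/q_{k+1}=0$. A \emph{datum} consists of a euclidean space $X=X_1\oplus\dots\oplus X_k$, linear maps $L_j:X\to\R^{n_j}$, and a matrix $Q\geq0$ on $X$, such that $\ker Q\cap\bigcap_j\ker L_j=\{0\}$. Some $X_l$ may be trivial. The associated functional is
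\[
\Lambda(f)=\Big\|g_Q\prod_{j=1}^m(f_j\circ L_j)^{p_j}\Big\|_\bq,
\]
where $\|\cdot\|_\bq$ is formed by taking the $L^{q_1}(X_1)$ norm first, then the $L^{q_2}(X_2)$ norm, and so on. The Brascamp--Lieb integral has $k=q_1=1$. The norm $\|f_1^{p_1}*\dots*f_m^{p_m}\|_p$, for $p\geq1$, has $\bq=(1,p)$.

Let $\iota_l$ be the inclusion of $V_l=X_1\oplus\dots\oplus X_l$ in $X$. For a tuple $H=(H_j)$ of symmetric matrices put
\[
M(H)=Q+\sum_jp_jL_j^*H_jL_j,\qquad M_l(H)=\iota_l^*M(H)\iota_l,
\]
and, when $M(H)>0$,
\[
C_l(H)=\iota_lM_l(H)^{-1}\iota_l^*,\qquad C(H)=\sum_l\theta_lC_l(H).
\]
For the Brascamp--Lieb integral, $C(H)=M(H)^{-1}$. Given $\Sigma_j>0$ and $H_j>-\Sigma_j^{-1}$, we write $H_j'=H_j(I+\Sigma_jH_j)^{-1}$.

\subsection{The best constant between two times}

\begin{theorem}\label{t:twotime}
Take any datum with $Q=0$, any matrices $A_j>0$ and any $0<s<t$. Put $\Sigma_j=2(t-s)A_j^{-1}$. The least constant $K$ such that
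\[
\Lambda(u(s))\leq K\,\Lambda(u(t))\qquad\text{for all }u_j\in\cS(A_j)
\]
is
\[
K=\sup_H\ \prod_{l=1}^k\Big(\frac{\det M_l(H')}{\det M_l(H)}\Big)^{\theta_l/2}\prod_{j=1}^m\det(I+\Sigma_jH_j)^{p_j/2},
\]
where $H$ is subject to $-\Sigma_j^{-1}<H_j\leq\frac{A_j}{2s}$ and $M(H')>0$. The least constant is the same if $\cS$ is replaced by $\cH$.
\end{theorem}

\begin{corollary}\label{c:exponent}
In this setting, $t^\beta\Lambda(u(t))$ is nondecreasing for all $u_j\in\cS(A_j)$, or equivalently for all $u_j\in\cH(A_j)$, if and only if
\[
\beta\geq\beta_*:=\sup\{b(H):H_j\leq A_j,\ M(H)>0\},
\]
where
\[
b(H)=\frac12\sum_jp_j\tr\Big(A_j^{-1}\big(H_j-H_jL_jC(H)L_j^*H_j\big)\Big).
\]
The function $b$ is concave and at most $\frac12\sum_jp_jn_j$. Moreover $\beta_*$ equals the scaling exponent $\frac12(\sum_jp_jn_j-\sum_lq_l^{-1}\dim X_l)$ if and only if
\begin{equation}\label{e:BLcond}
L_jC(A)L_j^*\leq A_j^{-1}\qquad\text{for each }j.
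\end{equation}
\end{corollary}

When $k=q_1=1$, condition \eqref{e:BLcond} is the hypothesis of \cite[Theorem 3.7]{BB} and \cite[Proposition 8.9]{BCCT}. Those results therefore cover the data for which the supremum is attained at $H=A$.

\begin{example}\label{ex:hellinger}
Consider $\int_{\R^n}u_1^{1/2}u_2^{1/2}$, where $\partial_tu_1=r\Delta u_1$, $\partial_tu_2=\Delta u_2$ and $0<r<1$. By concavity and rotation invariance we may take each $H_j$ to be scalar, and then
\[
b(H)=\frac n4\,\frac{(H_1-H_2)(H_2-rH_1)}{H_1+H_2}.
\]
This is positive only if $rH_1<H_2<H_1$, so by homogeneity we may take $H_2=1$. The maximum is at $(1+H_1)^2=2(1+r)/r$, which gives
\[
\beta_*=\frac n4\big(\sqrt{1+r}-\sqrt{2r}\big)^2.
\]
In contrast, conditions (i) and (ii) of Theorem \ref{t:pointwise} show that a closure property for $t^\beta u_1^{1/2}u_2^{1/2}$, with any $M$, requires $\beta\geq\frac n4(1-r)$. As $r\to1$ the true exponent is of order $(1-r)^2$.
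\end{example}

\subsection{Comparison of two functionals}
Theorems \ref{t:conv} and \ref{t:twotime} both rest on the next result. Objects attached to a second datum, with the same $p_j$, $n_j$ and $\bq$, carry a prime. We write $Pf=(P_{\Sigma_j}f_j)_j$ and $g_H=(g_{H_j})_j$.

\begin{theorem}\label{t:compare}
Let $\Sigma_j,G_j>0$. Suppose that for each $l$ and each $x\in V_l$ there is $x'\in V_l'$ with
\begin{equation}\label{e:dom}
Q'[x']+\sum_jp_j\Sigma_j^{-1}[L_jx-L_j'x']\leq Q[x].
\end{equation}
Let $\Omega$ be the set of $H$ with $-\Sigma_j^{-1}<H_j\leq G_j$ and $M'(H')>0$. Then
\[
\Lambda(f)\leq\Big(\sup_{H\in\Omega}\frac{\Lambda(g_H)}{\Lambda'(Pg_H)}\Big)\Lambda'(Pf)
\]
for all $f_j:\R^{n_j}\to\R_+$ such that $f_j/g_{G_j}$ is log-convex.
\end{theorem}

Condition \eqref{e:dom} is automatic when the two data coincide: take $x'=x$. For $k=1$ it is necessary for the inequality to hold with any finite constant; see Remark \ref{r:dom}.

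\begin{example}[Lieb's theorem]
Take $k=q_1=1$, $X'=\{0\}$ and $Q=\sum_jp_jL_j^*\Sigma_j^{-1}L_j$, and put $F_j=g_{\Sigma_j^{-1}}f_j$. Then $\Lambda(f)=\int\prod_j(F_j\circ L_j)^{p_j}$, while $\Lambda'(Pf)$ is a constant multiple of $\prod_j(\int F_j)^{p_j}$. We recover the regularised Brascamp--Lieb inequality of \cite[Corollary 8.15]{BCCT}, from which Lieb's theorem follows as $G_j\to\infty$.
\end{example}

\section{Proof of Theorems \ref{t:B}, \ref{t:pointwise}, \ref{t:conv}, \ref{t:twotime} and \ref{t:compare}}\label{s:proofs}

\subsection{Proof of Theorems \ref{t:pointwise} and \ref{t:B}}
At the point $(t,L_jx)$ put
\[
s_j=\log u_j,\quad\xi_j=\nabla\log u_j,\quad T_j=D^2(\log u_j)+\frac{A_j}{2t},\quad\delta_j=\frac{\partial_tu_j-\Delta_{A_j}u_j}{u_j}.
\]
Then $\partial_t\log u_j=\delta_j+\tr(A_j^{-1}D^2\log u_j)+A_j^{-1}[\xi_j]$, and the chain rule gives
\begin{equation}\label{e:chain}
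\begin{split}
\frac{\partial_t\wt u-\Delta_M\wt u}{\wt u}={}&\sum_j\partial_j\Theta\,\big(\delta_j+\tr(N_jT_j)\big)\\
&+\Big(\partial_t\Theta-\frac1{2t}\sum_j\partial_j\Theta\,\tr(N_jA_j)\Big)+\mathcal{Q}(\xi).
\end{split}
\end{equation}
Since $\delta_j\geq0$ and $T_j\geq0$, conditions (i)--(iii) are sufficient.

For necessity, we claim that $s_j$, $\xi_j$, $T_j\geq0$ and $\delta_j\geq0$ can be prescribed freely at $(t_0,0)$. Let $u\in\cH(A)$ have initial datum $\mu$, and let $Y$ have law proportional to $g_{A/2t_0}\,\mathrm{d}\mu$. At $(t_0,0)$,
\[
\nabla\log u=\frac{A\,\mathbb{E}Y}{2t_0},\qquad D^2(\log u)+\frac{A}{2t_0}=\frac{A\operatorname{Cov}(Y)A}{4t_0^2}.
\]
A finitely supported law may have any mean and covariance, and multiplying $u$ by $ce^{\delta t}$ adjusts the other two quantities. This proves the claim. Setting all $\xi_j,T_j,\delta_j$ to zero in \eqref{e:chain} gives (ii). Scaling up $\delta_j$, $T_j$ or $\xi$ separately gives (i) and (iii). This proves Theorem \ref{t:pointwise}.

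For Theorem \ref{t:B}(1), change variables so that $A=I$ and $M=\diag(\mu_1,\dots,\mu_n)$. As $B$ is nonconstant, (i) says that $B$ is nondecreasing and each $\mu_i\geq1$. Condition (iii) splits over the coordinates. Since
\[
\partial_{ij}\Theta+\partial_i\Theta\,\partial_j\Theta=\frac{x_ix_j\partial_{ij}B+\delta_{ij}x_j\partial_jB}{B},\qquad x_j=e^{s_j},
\]
it says that \eqref{e:lambda} holds with $\lambda=\mu_i-1$ for each $i$, that is, $M\geq\kappa A$. Finally $\sum_j\partial_j\Theta=\langle x,\nabla B\rangle/B$, so (ii) is the stated bound on $\beta$.

Part (2) follows in the same way from the claim and the identity
\[
D^2(\log\wt u)+\frac{M}{2t}=\sum_j\partial_j\Theta\,T_j+\sum_{i,j}\partial_{ij}\Theta\,\xi_i\otimes\xi_j+\frac1{2t}\Big(M-A\sum_j\partial_j\Theta\Big).
\]
Corollary \ref{c:B} is part (1) with $M=\kappa A$.\qed

\subsection{Proof of Theorem \ref{t:compare}}
We shall divide $f$ by the best gaussian, write both sides as iterated gaussian averages on $E=\bigoplus_j\R^{n_j}$, and interpolate between the covariances. Write $L=(L_j):X\to E$, and similarly $L'$.

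\subsubsection*{Step 1. Gaussian identities}
For $H_j>-\Sigma_j^{-1}$ put $\Gamma_j=(\Sigma_j^{-1}+H_j)^{-1}$ and $R_j=\Gamma_j\Sigma_j^{-1}$. Then $H_j'=\Sigma_j^{-1}-\Sigma_j^{-1}\Gamma_j\Sigma_j^{-1}$, and completing the square gives
\begin{equation}\label{e:square}
H_j[z]+\Sigma_j^{-1}[z-y]=H_j'[y]+\Gamma_j^{-1}[z-R_jy].
\end{equation}
In particular $H_j'\leq H_j$, and for $v\geq0$,
\begin{equation}\label{e:doob}
P_{\Sigma_j}(g_{H_j}v)(y)=\det(I+\Sigma_jH_j)^{-1/2}\,g_{H_j'}(y)\,(P_{\Gamma_j}v)(R_jy).
\end{equation}

For a function $\Phi$ on $E$ let $\cE_{q,W}\Phi=q^{-1}\log P_W(e^{q\Phi})$. Suppose $M=M(H)>0$, and set $C_0=0$ and $W_l=L(C_l-C_{l-1})L^*/q_l$. Then $W_l\geq0$ and
\begin{gather}
\|g_M\|_\bq=c\prod_l(\det M_l)^{-\theta_l/2},\label{e:gaussnorm}\\
\log\frac{\|g_M\,e^{\Phi\circ L}\|_\bq}{\|g_M\|_\bq}=\cE_{q_k,W_k}\cdots\cE_{q_1,W_1}\Phi\,(0),\label{e:nested}
\end{gather}
where $c$ does not depend on $M$. Indeed, for $x_l\in X_l$ let $T_lx_l=x_l-C_{l-1}Mx_l$, which is $M$-orthogonal to $V_{l-1}$. The substitution $x\mapsto\sum_lT_lx_l$ translates each variable by a function of the later ones, so it preserves $\|\cdot\|_\bq$. It turns $M[x]$ into $\sum_lM[T_lx_l]$. The $l$th form here has determinant $\det M_l/\det M_{l-1}$. Under the probability density proportional to $e^{-q_lM[T_lx_l]/2}$, the vector $T_lx_l$ has covariance $(C_l-C_{l-1})/q_l$. Both formulae follow.

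\subsubsection*{Step 2. The role of \eqref{e:dom}}
Let $H\in\Omega$, $R=\bigoplus_jR_j$ and $\wh\Gamma=\bigoplus_jp_j^{-1}\Gamma_j$. For $x'\in X'$ and $z\in E$, \eqref{e:square} gives
\begin{align*}
F(x',z)&:=Q'[x']+\sum_jp_j\big(H_j[z_j]+\Sigma_j^{-1}[z_j-L_j'x']\big)\\
&=M'(H')[x']+\wh\Gamma^{-1}[z-RL'x']\geq0.
\end{align*}
By \eqref{e:dom}, each $x\in V_l$ has an $x'\in V_l'$ with $F(x',Lx)\leq M(H)[x]$. In particular $M(H)\geq0$.

Replacing $Q$ by $Q+\varepsilon I$ preserves \eqref{e:dom} and does not increase the supremum in the theorem. By monotone convergence it suffices to treat this perturbed datum. So from now on $M(H)\geq\varepsilon I$ throughout $\Omega$.

For $0\leq l\leq k$ define
\[
U_l=LC_l(H)L^*,\qquad U_l'=RL'C_l'(H')(RL')^*,\qquad S_l=U_l'-U_l+\wh\Gamma.
\]
For $\xi\in E$,
\begin{align*}
U_l[\xi]&=\sup_{x\in V_l}\big(2\langle\xi,Lx\rangle-M(H)[x]\big)\\
&\leq\sup_{x'\in V_l',\,z\in E}\big(2\langle\xi,z\rangle-F(x',z)\big)=(U_l'+\wh\Gamma)[\xi].
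\end{align*}
Therefore, for every $H\in\Omega$,
\begin{equation}\label{e:Spos}
S_l\geq0\qquad(0\leq l\leq k).
\end{equation}

\subsubsection*{Step 3. The best gaussian}
By \eqref{e:doob} and \eqref{e:gaussnorm}, twice the logarithm of $\Lambda(g_H)/\Lambda'(Pg_H)$ differs by a constant from
\[
J(H)=\sum_l\theta_l\log\frac{\det M_l'(H')}{\det M_l(H)}+\sum_jp_j\log\det(I+\Sigma_jH_j).
\]
The set $\Omega$ is bounded and contains $G$. Every term of $J$ is bounded above on $\Omega$, because $H_j'\leq H_j\leq G_j$ and $M(H)\geq\varepsilon I$. Since $\theta_k>0$ and $p_j>0$, both $\det M'(H')$ and $\det(I+\Sigma_jH_j)$ stay away from zero along a maximising sequence. Hence $J$ attains its maximum at some $H\in\Omega$, which we now fix.

As $\mathrm{d}H_j'=R_j^*\,\mathrm{d}H_j\,R_j$, the derivative of $J$ at $H$ is $\sum_jp_j\tr(Z_j\,\mathrm{d}H_j)$, where
\[
Z_j=\Gamma_j+\sum_l\theta_l(U_l'-U_l)_{jj}
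\]
and the subscript $jj$ denotes a diagonal block. All the constraints defining $\Omega$ are open except $H_j\leq G_j$. Decreasing $H_j$ shows that $Z_j\geq0$, and moving $H_j$ towards $G_j$ shows that $\tr(Z_j(G_j-H_j))\leq0$. Thus
\begin{equation}\label{e:KKT}
Z_j\geq0\qquad\text{and}\qquad(G_j-H_j)Z_j=0.
\end{equation}

\subsubsection*{Step 4. Interpolation}
Write $f_j=g_{G_j}e^{\psi_j}$ with $\psi_j$ convex. By Fatou's lemma we may approximate $\psi_j$ pointwise from below. Taking a maximum of finitely many affine minorants, mollifying, and subtracting a small constant, we may assume that all derivatives of $\psi_j$ of positive order are bounded.

Put $v_j=f_j/g_{H_j}$ and, for $0\leq\tau\leq1$, put $\phi_j=\log P_{\tau\Gamma_j}v_j$. By \eqref{e:KKT}, $v_j$ is log-convex along each line parallel to the range of $Z_j$. Convolution preserves this property, by H\"older's inequality, and so
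\begin{equation}\label{e:Zpos}
\tr(Z_jD^2\phi_j)\geq0.
\end{equation}
Define covariances
\[
W_l(\tau)=\frac{(1-\tau)(U_l-U_{l-1})+\tau(U_l'-U_{l-1}')}{q_l}\geq0,\qquad\text{so that}\qquad\dot W_l=\frac{S_l-S_{l-1}}{q_l},
\]
and functions
\[
\Phi_0(\tau,z)=\sum_jp_j\phi_j(\tau,z_j),\qquad\Phi_l(\tau,\cdot)=\cE_{q_l,W_l(\tau)}\Phi_{l-1}(\tau,\cdot).
\]
By \eqref{e:doob} and \eqref{e:nested},
\[
\Phi_k(0,0)=\log\frac{\Lambda(f)}{\Lambda(g_H)},\qquad\Phi_k(1,0)=\log\frac{\Lambda'(Pf)}{\Lambda'(Pg_H)}.
\]
So it is enough to prove $\partial_\tau\Phi_k\geq0$.

Completing the square shows inductively that each $\Phi_l(\tau,\cdot)$ is a nonpositive quadratic form plus a function whose derivatives of positive order are bounded, and that $\partial_\tau\Phi_l$ has polynomial growth, uniformly in $\tau$. This justifies the differentiations under the integral below.

Let $Y_l=\sum_{i>l}\dot W_i$. We claim that
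\begin{equation}\label{e:induct}
2\partial_\tau\Phi_l+\tr(Y_lD^2\Phi_l)\geq S_l[\nabla\Phi_l]\qquad(0\leq l\leq k).
\end{equation}
Since $Y_k=0$ and $S_k\geq0$, the case $l=k$ completes the proof.

Summation by parts gives $Y_0=\sum_l\theta_l(U_l'-U_l)$. Also $2\partial_\tau\phi_j=\tr(\Gamma_jD^2\phi_j)+\Gamma_j[\nabla\phi_j]$, and $D^2\Phi_0$ is block diagonal. Hence
\[
2\partial_\tau\Phi_0+\tr(Y_0D^2\Phi_0)=\sum_jp_j\tr(Z_jD^2\phi_j)+\wh\Gamma[\nabla\Phi_0].
\]
As $S_0=\wh\Gamma$, the case $l=0$ follows from \eqref{e:Zpos}.

Now assume \eqref{e:induct} for $l-1$, and fix $(\tau,z)$. Weight the gaussian measure of mean $z$ and covariance $W_l(\tau)$ by $e^{q_l\Phi_{l-1}}$, and normalise. Let $\mathbb{E}$ be the resulting expectation and $\Xi\geq0$ the covariance of $\nabla\Phi_{l-1}$ under it. Then
\begin{gather*}
\nabla\Phi_l=\mathbb{E}\nabla\Phi_{l-1},\qquad D^2\Phi_l=\mathbb{E}D^2\Phi_{l-1}+q_l\Xi,\\
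2\partial_\tau\Phi_l=2\,\mathbb{E}\,\partial_\tau\Phi_{l-1}+\tr(\dot W_lD^2\Phi_l)+q_l\dot W_l[\nabla\Phi_l].
\end{gather*}
Applying $\mathbb{E}$ to the inductive hypothesis therefore gives
\[
2\partial_\tau\Phi_l+\tr(Y_lD^2\Phi_l)-S_l[\nabla\Phi_l]\geq\tr\big((S_{l-1}+q_lY_{l-1})\,\Xi\big).
\]
A second summation by parts shows that
\[
S_{l-1}+q_lY_{l-1}=q_l\sum_{i\geq l}\theta_iS_i,
\]
which is nonnegative by \eqref{e:order} and \eqref{e:Spos}. This proves \eqref{e:induct}.\qed

\begin{remark}\label{r:dom}
Let $k=1$, do not assume \eqref{e:dom}, and take $f_j=g_{G_j}e^{\langle\xi_j,\cdot\rangle/p_j}$. By \eqref{e:doob} and \eqref{e:nested}, $\Lambda(f)/\Lambda'(Pf)$ is a constant multiple of $e^{-S_1[\xi]/2}$, with $S_1$ computed at $H=G$. If this is bounded then $U_1\leq U_1'+\wh\Gamma$. Taking Legendre transforms gives $\min_{x'}F(x',Lx)\leq M(G)[x]$ for all $x$, which is \eqref{e:dom}.
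\end{remark}

\subsection{Proof of Theorem \ref{t:twotime} and Corollary \ref{c:exponent}}\label{ss:gauss}
Suppose $H\leq G=\frac{A}{2s}$. We call $u(r)=P_{2(r-s)A^{-1}}g_H$ a \emph{gaussian solution}, for those $r\geq s$ at which it is finite. It has the form $c(r)g_{H(r)}$, where
\begin{equation}\label{e:ode}
\dot H=-2HA^{-1}H,\qquad\dot c=-c\tr(A^{-1}H).
\end{equation}
We have $g_H=\mathbb{E}\,g_Ge^{\langle w,\cdot\rangle}$, where $w$ is a centred gaussian vector of covariance $G-H$. Each $g_Ge^{\langle w,\cdot\rangle}$ is a multiple of a translate of the heat kernel at time $s$. Truncating to $|w|\leq N$, we see that $u$ is an increasing limit of members of $\cH(A)$. In particular $H(r)\leq\frac{A}{2r}$.

Apply Theorem \ref{t:compare} with equal data, $f_j=u_j(s)$ and $G_j=\frac{A_j}{2s}$. By \eqref{e:super} we have $P_{\Sigma_j}f_j\leq u_j(t)$, so the inequality in Theorem \ref{t:twotime} holds with the stated $K$. The approximation above and monotone convergence show that $K$ cannot be lowered on $\cH$.

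For the corollary, take gaussian solutions on $[s,t]$ with $M(H(t))>0$. Since each $H_j(r)$ decreases, $M(H(r))>0$ on $[s,t]$. By \eqref{e:gaussnorm} and \eqref{e:ode}, and because $b$ is homogeneous of degree one,
\[
\frac{\mathrm{d}}{\mathrm{d}r}\log\Lambda(u(r))=-2b(H(r))=-\frac{b(2rH(r))}{r}\geq-\frac{\beta_*}{r}.
\]
Hence $K\leq(t/s)^{\beta_*}$. Conversely, if the exponent $\beta$ works on $\cH$, then $K\leq(t/s)^\beta$ for all $s<t$. The same identity at $r=s=\frac12$ gives $\beta\geq b(H)$ for every admissible $H$.

The upper bound for $b$ is immediate. Concavity follows from the joint convexity of $(Y,M)\mapsto\tr(YM^{-1}Y^*)$ for $M>0$. Using $\tr(C_lM)=\dim V_l$ and $C_lMC_l=C_l$, we find that $b(A)$ is the scaling exponent and that the derivative of $b$ at $A$ is
\[
\frac12\sum_jp_j\tr\big((A_j^{-1}-L_jC(A)L_j^*)\,\mathrm{d}H_j\big).
\]
By concavity, $A$ is a maximiser if and only if \eqref{e:BLcond} holds.\qed

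\subsection{Proof of Theorem \ref{t:conv}}
First let $u_j=c_jg_{H_j}$ be gaussian solutions, put $h_j=\alpha_jH_j\leq\frac{a_j}{2t}$, and suppose $h_1+h_2>0$. Let
\[
h=h_1(h_1+h_2)^{-1}h_2=h_j-h_j(h_1+h_2)^{-1}h_j\qquad(j=1,2).
\]
Then $u_1^{\alpha_1}*u_2^{\alpha_2}$ is a constant multiple of $c_1^{\alpha_1}c_2^{\alpha_2}\det(h_1+h_2)^{-1/2}g_h$. By \eqref{e:ode} we have $\dot h_j=-2h_ja_j^{-1}h_j$, and hence $\dot h=-2ha^{-1}h$. It follows that
\begin{equation}\label{e:convgauss}
\frac{\partial_t\wt u-\Delta_M\wt u}{\wt u}=\frac\beta t-p\,\omega(h_1,h_2)+p\,(a^{-1}-pM^{-1})[hx].
\end{equation}

\emph{Sufficiency.} Assume \eqref{e:convcond}, and suppose first that $p\geq1$. Since $\omega$ is homogeneous of degree one, \eqref{e:convgauss} is nonnegative. Thus $\wt u$ satisfies \eqref{e:super} whenever the $u_j$ are gaussian solutions on $[s,t]$ with $h_1+h_2>0$ at time $t$, and hence throughout $[s,t]$.

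Apply Theorem \ref{t:compare} with $p_j=\alpha_j$, $\bq=(1,p)$, $G_j=\frac{A_j}{2s}$ and $\Sigma_j=2(t-s)A_j^{-1}$. The first datum has $X_1=X_2=\R^n$ and
\[
L(y,x)=(x-y,y),\qquad Q[(y,x)]=\frac{M[x]}{2p(t-s)}.
\]
The second has $X_1'=\R^n$, $X_2'=\{0\}$, $L'y=(-y,y)$ and $Q'=0$. Condition \eqref{e:dom} is trivial for $l=1$. For $l=2$ it holds because
\[
\min_w\big(a_1[x-w]+a_2[w]\big)=a[x]\leq M[x]/p.
\]
Up to factors independent of $u$, the quantities $\Lambda(u(s))^p$ and $\Lambda'(u(t))^p$ are the two sides of \eqref{e:super} for $\wt u$ at $x=0$. So that inequality extends from gaussian solutions to all $u_j\in\cS(A_j)$, and translating $u_1$ gives it at every $x$.

If $p<1$, then $t^{\beta/p}u_1^{\alpha_1}*u_2^{\alpha_2}$ is an $M$-supersolution by the case $p=1$. So is its $p$th power, by Jensen's inequality.

\emph{Necessity.} By the approximation in Section \ref{ss:gauss}, \eqref{e:convgauss} must be nonnegative at $t=\frac12$ for all admissible $h_1,h_2$. Taking $x=0$ gives the bound on $\beta$. Taking $h_j=a_j$ and $x$ large gives $M\geq pa$.

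To see that also $M\geq a$, fix $z,e\in\R^n$ with $e\neq0$. Let $u_1$ start from unit masses at $\pm(z+Ne)$, and $u_2$ from unit masses at $\pm Ne$. As $N\to\infty$, each $u_j^{\alpha_j}$ differs by $o(1)$ in $L^2$ from the sum of the $\alpha_j$th powers of its two heat kernels. So $\wt u$ converges pointwise to
\[
w=ct^\gamma\big(g_{a/2t}(x-z)+g_{a/2t}(x+z)\big)^p,
\]
with $c,\gamma$ independent of $z$, and $w$ must be an $M$-supersolution. At $(\frac12,0)$ its gradient vanishes, and
\[
\frac{\partial_tw-\Delta_Mw}{w}=p\,(a^{-1}-M^{-1})[az]+O(1)\qquad\text{as }z\to\infty.
\]
Hence $M\geq a$.

\emph{The remaining assertions.} The supremum is finite because the $h_j$ range over a bounded set, $h\leq h_1$ and $a^{-1}-M^{-1}\geq0$. In the convolution integral, the substitution $y\mapsto y+(a_1+a_2)^{-1}a_1x$ turns $a_1[x-y]+a_2[y]$ into $a[x]+(a_1+a_2)[y]$. By \eqref{e:system}, $(u_1^{\alpha_1}*u_2^{\alpha_2})/g_{a/2t}$ is then an integral of log-convex functions of $x$, and so is log-convex. As $M\geq pa$, the same is true of $\wt u/g_{M/2t}$.\qed

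\section{Further results}\label{s:further}

Example \ref{ex:hellinger} shows that an exponent which is optimal for a closure property need not be optimal for monotonicity. The sharpness of Corollary \ref{c:B} therefore needs a separate argument.

\begin{proposition}\label{p:sharp}
\begin{enumerate}
\item Let $0<d\leq\kappa<\infty$, $\kappa\geq1$ and $\beta<\frac{nd}2(1-\frac1\kappa)$. There are $m$, a nondecreasing $B$ with these values of $d$ and $\kappa$, and $u_j\in\cH(A)$, for which $t^\beta\int B(u)$ fails to be nondecreasing.
\item Let $B$ be twice differentiable, nondecreasing and homogeneous of degree $d\geq1$. Then $t^{(d-1)n/2}\int B(u)$ is nondecreasing for all $u_j\in\cH(A)$ if and only if \eqref{e:lambda} holds with $\lambda=d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $A=I$. Let $\gamma_t$ be the heat kernel.

(1) Take $B(x)=(\sum_jx_j^\kappa)^{d/\kappa}$ with $m\geq2$. The function $(\sum_jx_j^{\kappa/\nu})^{d/\kappa}$ is concave for $\nu=\kappa$. For $\nu<\kappa$ it is not, as one sees near the segment joining two coordinate vectors. So $B$ has the required parameters. Let $u_j=\delta^{n/\kappa}\gamma_t(\cdot-y_j)$, where the $y_j$ enumerate $\delta\mathbb{Z}^n\cap[-N,N]^n$. Letting $\delta\to0$ and then $N\to\infty$,
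\[
\frac1{(2N)^n}\int B(u)\to\frac1{(2N)^n}\int\big(\gamma_t^\kappa*\mathbf{1}_{[-N,N]^n}\big)^{d/\kappa}\to\Big(\int\gamma_t^\kappa\Big)^{d/\kappa}=ct^{-\frac{nd}2(1-\frac1\kappa)}.
\]
Comparing $t=1$ with $t=2$ gives the claim.

(2) Sufficiency is \cite[Corollary 3.4]{BB}. For necessity take $u_j=x_j\gamma_t(\cdot-y_je_1)$ with $x\in\R_+^m$ and $y\in\R^m$. Put $\varepsilon=(2t)^{-1/2}$, and let $\zeta$ be a centred gaussian variable of variance $1/d$. By homogeneity, $t^{(d-1)n/2}\int B(u)$ is a constant multiple of
\[
\mathbb{E}\,B\big((x_je^{\varepsilon y_j\zeta-\varepsilon^2y_j^2/2})_j\big).
\]
The integrand is at most $B(x)e^{d\varepsilon|y||\zeta|}$, so the region $|\zeta|>\varepsilon^{-1/2}$ is negligible. Taylor's theorem on the remaining region shows that the expectation is
\[
B(x)+\frac{\varepsilon^2}{2d}\Big(\sum_{i,j}\partial_{ij}B(x)\,x_iy_i\,x_jy_j-(d-1)\sum_j\partial_jB(x)\,x_jy_j^2\Big)+o(\varepsilon^2).
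\]
Monotonicity in $t$ forces the bracket to be nonpositive for all $x$ and $y$. This is \eqref{e:lambda} with $\lambda=d-1$.
\end{proof}

\section{Contextual remarks}\label{s:context}

\subsection{Earlier work}
Heat-flow monotonicity for the Brascamp--Lieb integral is due to Carlen--Lieb--Loss \cite{CLL} and Bennett--Carbery--Christ--Tao \cite{BCCT}. Closure properties were introduced in \cite{BB09,BB} and developed further by Aoki \emph{et al.} \cite{Aoki} and Bez--Nakamura \cite{BN}. The sufficiency halves of Theorems \ref{t:B} and \ref{t:pointwise} use the chain rule computations of \cite{BB}. The gain in the exponent comes from retaining $\langle x,\nabla B\rangle/B$, which is there bounded by $1+\lambda$. Conditions of the type (iii) appear in Ledoux \cite{Ledoux} and Ivanisvili--Volberg \cite{IV}, and the latter prove necessity by varying the gradients freely.

In Theorem \ref{t:compare}, the idea of choosing an optimal gaussian and combining its first-order conditions with log-convexity comes from \cite{BCCT}. It is used for inverse inequalities in \cite{BN}, and Ammari \cite{Ammari} obtains regularised inequalities for general semi-log-convex inputs by optimal transport. In those inequalities one side is a product of integrals of the individual inputs.

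Interpolation between covariances goes back to Slepian \cite{Slepian}, and the iterated form in Step 4 resembles Guerra's argument for spin glasses \cite{Guerra}. The closest result we know with a multilinear expression on both sides is the multi-function hypercontractivity theorem of Ivanisvili--Kalantzopoulos \cite{IK}, which extends an inequality of Chen--Dafnis--Paouris \cite{CDP}. There both sides involve the same gaussian vector with standard marginals, and constant functions give equality; negative exponents and complex parameters, which we do not treat, are also allowed. When the Brascamp--Lieb constant is finite, Ball's inequality (see \cite{BCCT}) also compares the integral at two times, though without using the regularity gained by time $s$. We have not found Theorem \ref{t:twotime}, Corollary \ref{c:exponent} or Theorem \ref{t:compare} for general data in the literature.

\subsection{Limitations of the gaussian principle}
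It is natural to hope that gaussian solutions also determine the optimal exponent for $\int B(u)$. This is false, even when $m=n=1$. The function $B(x)=x(2+e^{-x})$ is increasing and has $\kappa<\infty$. Since $B(x)/x$ decreases, rescaling shows that $\int B(u)$ increases along every integrable gaussian solution. However, for the initial datum $(4+\cos x)\mathbf{1}_{[-N,N]}$,
\[
\frac1{2N}\int B(u(t,\cdot))\to\frac1{2\pi}\int_0^{2\pi}B(4+e^{-t}\cos x)\,\mathrm{d}x\qquad\text{as }N\to\infty.
\]
The limit strictly decreases in $t$, because $B''>0$ on $[3,5]$.

The ordering \eqref{e:order} cannot be dropped either. Let $\partial_tu=\Delta u$ on $\R^2$ and $\bq=(2,1)$. For an integrable gaussian solution, $\|u\|_\bq$ is a constant multiple of $H_{11}(t)^{1/4}$. By \eqref{e:ode}, $tH(t)$ is nondecreasing, so the exponent $\frac14$ suffices for gaussians. On the other hand, if $u=\sum_j\gamma_t(x_1-jN)u_j(t,x_2)$ with $u_j\in\cH(1)$, then
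\[
\|u\|_\bq\to ct^{-1/4}\int_\R\Big(\sum_ju_j^2\Big)^{1/2}\qquad\text{as }N\to\infty.
\]
By the proof of Proposition \ref{p:sharp}(1), general solutions therefore require an exponent of at least $\frac12$.

For an individual $B$ that is not a product of powers, Theorem \ref{t:B} settles the closure property. We do not determine the least exponent that makes $\int B(u)$ monotone for every such $B$, and the first example shows that the answer must involve non-gaussian solutions.

\end{document}
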